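\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathscr B}
\newcommand{\A}{\mathscr A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fz}{\mathfrak z}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
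\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}
\title[Ihara identities at arbitrary level]{Ihara identities for reductive $p$-adic groups at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-Archimedean local field, with building $\B$, and let $\Gamma$ be a torsion-free cocompact lattice in $G$. Given any level and any representation of the $L$-group, we form the product of the semisimple local $L$-factors of the constituents of $L^2(\Gamma\backslash G)$ of that level, ramified constituents included. We prove that it is a finite product, with exponents $\pm1$, of zeta functions of closed geodesics in $\Gamma\backslash\B$ twisted by holonomy. The geodesic types and the twists are independent of $\Gamma$, and the velocities lie in an explicit finite set independent of the level. This follows from a necessary and sufficient condition for the determinant of a Hecke polynomial to satisfy a local identity of Ihara type. For the standard $L$-function of $\PGL_n$ we give a closed formula at every level. Its unramified case is the identity of Kang and Yu.
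\end{abstract}
\maketitle

\section{Introduction}

\noindent\textbf{Ihara's identity.}
Let $F$ be a non-Archimedean local field whose residue field has $q$ elements. A torsion-free cocompact lattice $\Gamma\subset\PGL_2(F)$ gives a finite quotient $\B_\Gamma$ of the Bruhat--Tits tree. Ihara \cite{Ih} showed that the Euler product over its primitive closed geodesics satisfies
\[
Z(\B_\Gamma,u)=(1-u^2)^{\chi(\B_\Gamma)}L(\Gamma,q^{1/2}u).
\]
Here $L(\Gamma,u)$ is the product of the standard $L$-factors of the unramified constituents of $L^2(\Gamma\backslash\PGL_2(F))$.

\medskip
\noindent\textbf{The problem in higher rank.}
Identities of this kind were found for $\PGL_3$ \cite{KL,KLW}, and for the spin and standard $L$-functions of $\mathrm{PGSp}_4$ \cite{FLW,KLW2}. Kang and Yu \cite{KY} obtained one in every rank: the unramified standard $L$-function of a lattice in $\PGL_n$, over $F$ or a division algebra, is an alternating product of zeta functions of straight strips, up to an Euler characteristic factor.

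Each of these results concerns particular groups, a particular representation of the dual group, and the unramified spectrum. We remove all three restrictions, and we identify the property of $L$-functions that makes such identities possible.

\medskip
\noindent\textbf{Geodesics and holonomy.}
Let $G$ be the group of $F$-points of a connected reductive group, and let $\B$ be its extended building. Consider a line $\ell(\theta)=x+\theta\nu$ in the standard apartment, with dominant rational velocity $\nu$. Its symmetry group is
\[
G_\ell=\{(g,m)\in G\times\Z:\ g\ell(\theta)=\ell(\theta+m)\text{ for all }\theta\}.
\]
Suppose that a $G$-translate of $\ell$ closes up in $\B_\Gamma=\Gamma\backslash\B$ after an integral time. The resulting primitive closed geodesic $c$ has a length $l(c)$ and a holonomy $h_c\in G_\ell$, defined up to conjugacy. For a finite-dimensional smooth representation $V$ of $G_\ell$, put
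\begin{equation}\label{eq:Z}
Z(\B_\Gamma,\ell,V,u)=\prod_{c}\det\bigl(1-u^{l(c)}V(h_c)\bigr)^{-1}.
\end{equation}
We allow $\nu=0$. In that case \eqref{eq:Z} is a fixed polynomial raised to a power proportional to the covolume of $\Gamma$, like Ihara's factor $(1-u^2)^\chi$.

\medskip
\noindent\textbf{$L$-functions and the main theorem.}
A \emph{level} is a finite-dimensional smooth representation $\tau$ of a compact open subgroup $K\subset G$. We write $\pi_\tau=(\pi\otimes\tau)^K$. Let $r$ be a representation of the $L$-group, and let $L(\pi,r,u)$ be the $L$-factor of the semisimple parameter attached to $\pi$ by Fargues and Scholze \cite{FS}. With $m(\pi)$ the multiplicity of $\pi$ in $L^2(\Gamma\backslash G)$, define the finite product
\[
L(\Gamma,\tau,r,u)=\prod_\pi L(\pi,r,u)^{m(\pi)\dim\pi_\tau}.
\]
For $K$ hyperspecial and $\tau$ trivial, this is the unramified Langlands $L$-function of $\Gamma$. Every constituent of $L^2(\Gamma\backslash G)$ occurs at some level.

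\begin{theorem*}
For every $G$, $\tau$ and $r$, there are finitely many pairs $(\ell_i,V_i)$ and signs $\epsilon_i=\pm1$ such that
\[
L(\Gamma,\tau,r,u)=\prod_i Z(\B_\Gamma,\ell_i,V_i,u)^{\epsilon_i}
\]
for every discrete torsion-free cocompact subgroup $\Gamma\subset G$. The velocities of the $\ell_i$ belong to the finite set $\mathcal N(r)$ of \eqref{eq:N}, which does not depend on $\tau$.
\end{theorem*}

\noindent\textbf{Which determinants count geodesics.}
The theorem comes from a \emph{local} identity, valid for each irreducible representation of $G$ separately. Theorem~\ref{thm:criterion} says that the determinant of a Hecke polynomial satisfies such an identity if and only if its reciprocal roots are monomials in the unramified twist on each Bernstein component. The total contribution of each velocity to a local identity is unique (Proposition~\ref{prop:unique}).

\medskip
\noindent\textbf{General linear groups.}
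For a general group, our proof does not give a formula for the representations $V_i$. For the standard $L$-function of $\PGL_n(F)$ we determine them at every level (Theorem~\ref{thm:GL}). The geodesics are the central lines of the strips of \cite{KY}, and the twists are built from $\tau$ and Steinberg representations. On generic representations, an explicit part of the formula gives the Godement--Jacquet factor without semisimplification.

\medskip
\noindent\textbf{The proof.}
We regard a Hecke polynomial as an endomorphism of a finitely generated smooth representation. Its spectrum is a subvariety of the product of the Bernstein variety with $\C$. In the monomial case, each component of the spectrum has a slope $\nu$, which determines a Levi subgroup $M$. We compare the representation with one induced from $M$, and show that the discrepancy has a monomial spectrum of smaller dimension. What remains is a representation of the group obtained from $M$ by adjoining a root of a central element. The induction theorem of Bartels and L\"uck \cite{BL,BL2} expresses it through compact open subgroups of that group, and these lead to the groups $G_\ell$. Their theorem is the integral form of a result of Dat \cite{Da}, and it is the reason that our exponents are integers.

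Several ideas come from earlier work. Twisted geodesic zeta functions of $p$-adic groups, and their relation to Jacquet modules, are due to Deitmar \cite{De1,De2}; see also \cite{DK}. Theorem~\ref{thm:zeta} is a version of that relation. The induction on supports is in the spirit of \cite{BDK}. The decomposition by velocities is a multiplicative counterpart of Clozel's decomposition of characters \cite{Cl} and of He's Newton decomposition \cite{He}. The calculation for $\GL_n$ was suggested by Drinfeld's computation of orbital integrals \cite{La} and by the averaging formula of \cite{Sh}. For recent work in another direction, on abstract $\widetilde A_2$ complexes, see \cite{KW,Ka}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~2 collects the results that we quote. Section~3 computes geodesic zeta functions from Jacquet modules. Section~4 states the criterion for Hecke polynomials and checks it for $L$-factors. Section~5 proves the criterion and the Main Theorem, assuming a theorem on supports that is established in Section~6. Section~7 treats general linear groups.

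\section{Bruhat--Tits theory and smooth representations}

We set up notation and state the facts on which the proofs depend. All representations of $p$-adic groups are smooth and complex.

\subsection{Levi subgroups}
Let $\varpi$ be a uniformizer of $F$. Fix a maximal split torus $A_0\subset G$, with centralizer $M_0$ and Weyl group $W$, and a minimal parabolic subgroup $P_0\supset M_0$. All Levi and parabolic subgroups will contain $M_0$. Give $\fa=X_*(A_0)\otimes\R$ a $W$-invariant inner product defined over $\Q$. We use it to identify $\fa$ with its dual, and extend it bilinearly to $\fa_\C$. Let $\rho$ be half the sum of the positive roots, with multiplicities.

For a Levi subgroup $M$ with split center $A_M$, put $\fa_M=X_*(A_M)\otimes\R$, and let $p_M:\fa\to\fa_M$ be the orthogonal projection. Define $H_M:M\to\fa_M$ by $\pair{\psi}{H_M(g)}=\val\psi(g)$ for all rational characters $\psi$ of $M$. The unramified characters of $M$ are
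\[
\chi_s(g)=q^{-\pair{s}{H_M(g)}},\qquad s\in\fa_{M,\C}.
\]
For $\nu\in\fa_\Q$, let $P_\nu=M_\nu N_\nu$ be the parabolic subgroup whose roots $\alpha$ satisfy $\pair\alpha\nu\ge0$. The Weyl group of $M_\nu$ is the stabilizer of $\nu$ in $W$.

\subsection{The building}
The group $G$ acts properly on its extended building $\B$; see \cite{KP}. We view the apartment $\A$ of $A_0$ as an affine space under $\fa$, with the sign chosen so that $g\in M_0$ translates by $H_{M_0}(g)$. The subset $\B_M=M\cdot\A$ is the extended building of $M$. The space $\fa_M$ acts on $\B_M$ by translations that commute with $M$.

\subsection{Smooth representations}
Write $I_P$ and $J_P$ for normalized parabolic induction and the normalized Jacquet functor, with a superscript for the ambient group when needed. Write $\ind$ for compact induction and $\mathcal R(G)$ for the Grothendieck group of representations of finite length. Let $\Omega(G)$ be the variety of conjugacy classes $[L,\sigma]$ of cuspidal pairs. The component of $[L,\sigma]$ is a quotient of the torus of unramified characters of $L$ by a finite group. We use the following facts \cite{BD,Be,BZ,Re}.

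\begin{itemize}
\item[(B1)] The center $\fz(G)$ of the category of representations is the ring of regular functions on $\Omega(G)$. A finitely generated representation $X$ is noetherian, involves finitely many components, and has a finite resolution by finitely generated projectives. For $K$ compact open, $X^K$ is a finite $\fz(G)$-module.
\item[(B2)] Let $P=MN$, with opposite $\bar P$. The functors $I_P$ and $J_P$ are exact and preserve finite generation and finite length. The functor $I_P$ has left adjoint $J_P$ and right adjoint $J_{\bar P}$. The map $\Omega(M)\to\Omega(G)$ is finite, and both functors intertwine the action of $f\in\fz(G)$ with that of its pullback to $\Omega(M)$.
\item[(B3)] Let $P,Q$ have Levi factors $M,L$. Then $J_PI_Q$ has a functorial filtration with quotients
\[
I^M_{M\cap wQ}\circ w\circ J^L_{L\cap w^{-1}P},\qquad w\in W_M\backslash W/W_L,
\]
where $wQ$ means $wQw^{-1}$. For $P=Q$, the trivial double coset gives the quotient map $J_PI_P\to\mathrm{id}$, which is the counit.
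\item[(B4)] For $\xi$ of finite length, the class of $I_Q\xi$ in $\mathcal R(G)$ is independent of the choice of $Q$ with Levi factor $L$. An irreducible representation with cuspidal support $[L,\sigma]$ embeds in $I_Q\sigma$ for some such $Q$. For irreducible cuspidal $\sigma$, the representation $I_Q(\sigma\chi)$ is irreducible for $\chi$ in a nonempty Zariski open set of unramified characters.
\end{itemize}

\subsection{Compact induction}
The following is the surjectivity assertion of \cite[Theorem~1.1(iii)]{BL}, which rests on \cite{BL2}.

\begin{theorem}[Bartels--L\"uck]\label{thm:BL}
Let $H$ be a closed subgroup of $\GL_d(F)$. The Grothendieck group of finitely generated projective representations of $H$ is generated by the classes $\ind_C^HV$, where $C$ is compact open in $H$ and $V$ is finite-dimensional.
\end{theorem}

\section{Geodesics and zeta functions on quotient complexes}

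In this section we encode the translates of a line as paths in a digraph. This turns \eqref{eq:Z} into a determinant, which we evaluate on each constituent of $L^2(\Gamma\backslash G)$.

\subsection{Geometric geodesics}\label{s:geo}
A \emph{standard geodesic} is a map $\ell(\theta)=x+\theta\nu$, with $x\in\A$ and $\nu\in\fa_\Q$ dominant. Write $P=MN$ for $P_\nu$. An element of $G$ that shifts $\ell$ fixes its two ends, so it lies in $P_\nu\cap P_{-\nu}=M$. Hence
\[
G_\ell=\{(g,m)\in M\times\Z:\ gx=x+m\nu\}.
\]
The kernel $G_\ell^0$ of $G_\ell\to\Z$ is the stabilizer of $x$ in $M$, which is compact and open in $M$.

Choose $k\ge1$ with $k\nu\in X_*(A_M)$, and put $z=(k\nu)(\varpi)$. Then $(z,k)$ is central in $G_\ell$, and
\begin{equation}\label{eq:compact}
g^kz^{-m}\in G^0_\ell\qquad\text{for all }(g,m)\in G_\ell.
\end{equation}
Let $e\Z$, with $e\ge1$, be the image of $G_\ell$ in $\Z$, and fix $h=(a,e)\in G_\ell$. On the set $G\ell=G/G_\ell^0$ of translates of $\ell$, the shift $\theta\mapsto\theta+e$ is right multiplication by $a$.

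\subsection{Combinatorial geodesics}
Let $V$ be a finite-dimensional representation of $G_\ell$. Let $U$ be a Moy--Prasad subgroup at $x$ of positive depth, so small that $U^0=U\cap M$ acts trivially on $V$. It is normalized by $G^0_\ell$ and has an Iwahori decomposition $U=U^+U^0U^-$, where $U^\pm=U\cap N_{\pm\nu}$. The group $aUa^{-1}$ is the subgroup of the same depth at $x+e\nu$. Therefore
\[
aU^+a^{-1}\subset U^+,\qquad aU^0a^{-1}=U^0,\qquad a^{-1}U^-a\subset U^-.
\]
By \eqref{eq:compact}, the groups $a^jU^+a^{-j}$ shrink to $1$ as $j\to\infty$ and exhaust $N$ as $j\to-\infty$. The reverse holds for $U^-$.

Put $K_\ell=G_\ell^0U=U^+G_\ell^0U^-$. Let $\mathcal D$ be the digraph with vertex set $G/K_\ell$ whose arrows are the pairs $(gK_\ell,gaK_\ell)$ for $g\in G$. The next lemma is an analogue of the comparison of geometric and combinatorial geodesics in \cite{KY}.

\begin{lemma}\label{lem:coding}
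The map $g\ell\mapsto(ga^iK_\ell)_{i\in\Z}$ is a $G$-equivariant bijection from $G\ell$ onto the set of bi-infinite paths in $\mathcal D$. It carries the shift by $e$ to the shift by one step.
\end{lemma}

\begin{proof}
We have $K_\ell aK_\ell=U^+aK_\ell$. By induction, every path of length $j$ starting at $K_\ell$ has the form $(na^iK_\ell)_{0\le i\le j}$ with $n\in U^+$. By compactness, $U^+$ is transitive on infinite paths starting at $K_\ell$. It also fixes $(a^iK_\ell)_{i\le0}$. Symmetrically, $U^-$ is transitive on infinite paths ending at $K_\ell$ and fixes $(a^iK_\ell)_{i\ge0}$. So $G$ is transitive on bi-infinite paths. The stabilizer of $(a^iK_\ell)_{i\in\Z}$ is $\bigcap_i a^iK_\ell a^{-i}$, which equals $G_\ell^0$ by the uniqueness of factorization in $N_\nu MN_{-\nu}$.
\end{proof}

\subsection{Geodesic zeta functions}
Let $\Gamma\subset G$ be discrete, torsion-free and cocompact. It acts freely on $\B$ and on $\mathcal D$. A \emph{primitive closed geodesic of type $\ell$} in $\B_\Gamma$ is a finite orbit $c$ of the shift by $e$ on $\Gamma\backslash G\ell$. Its \emph{length} is $l(c)=e\cdot\#c$. If $g\ell$ represents $c$, there is a unique $\gamma\in\Gamma$ with $\gamma g\ell(\theta)=g\ell(\theta+l(c))$. The \emph{holonomy} of $c$ is
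\[
h_c=(g^{-1}\gamma g,\,l(c))\in G_\ell.
\]
Its conjugacy class depends only on $c$. This completes the definition \eqref{eq:Z}. Since $\Gamma\backslash\mathcal D$ is finite, Lemma~\ref{lem:coding} shows that there are finitely many $c$ of each length.

\subsection{Local factors}
A \emph{local factor} on $G$ is a homomorphism
\[
D:\mathcal R(G)\to1+u\C[[u]],\qquad\pi\mapsto D(\pi,u).
\]
A pair $(\ell,V)$ defines a local factor $E_{\ell,V}$ on $M$ and a local factor $D_{\ell,V}$ on $G$:
\begin{equation}\label{eq:E}
E_{\ell,V}(\xi,u)=\det\bigl(1-u^eh\mid(\xi\otimes V)^{G_\ell^0}\bigr),\qquad D_{\ell,V}=E_{\ell,V}\circ J_P.
\end{equation}
Here $G_\ell$ acts on $\xi$ through $M$. We call a local factor \emph{geodesic} if it is a finite product of factors $D_{\ell,V}^{\pm1}$. Twisting $V$ by $(g,m)\mapsto\beta^m$, where $\beta\in\C^\times$, replaces $u$ by $\beta u$ in \eqref{eq:Z} and \eqref{eq:E}. Thus any rescaling of $u$ can be absorbed in $V$.

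\begin{theorem}\label{thm:zeta}
We have
\[
Z(\B_\Gamma,\ell,V,u)^{-1}=\prod_\pi D_{\ell,V}\bigl(\pi,q^{\pair\rho\nu}u\bigr)^{m(\pi)},
\]
and all but finitely many factors equal $1$.
\end{theorem}

\begin{proof}
Let $K_\ell$ act on $V$ through $K_\ell/U=G^0_\ell/U^0$. For admissible $\pi$, consider the operator
\[
T=\sum_{n\in U^+/aU^+a^{-1}}\pi(na)\otimes V(h)
\quad\text{on}\quad(\pi\otimes V)^{K_\ell}=(\pi^U\otimes V)^{G_\ell^0}.
\]
By Jacquet's lemma \cite[\S\S3.3, 4.1]{Ca}, the map $\pi^U\to(\pi_N)^{U^0}$ to the unnormalized Jacquet module is surjective. It intertwines $\sum_n\pi(na)$ with $\delta_P(a)^{-1}\pi_N(a)$. The operator $\sum_n\pi(na)$ is nilpotent on its kernel, because the groups $a^{-j}U^+a^j$ exhaust $N$. By \eqref{eq:compact}, $\delta_P(a)^{-1/2}=q^{e\pair\rho\nu}$. Hence
\begin{equation}\label{eq:T}
\det(1-u^eT)=D_{\ell,V}(\pi,q^{\pair\rho\nu}u).
\end{equation}

Now take $\pi=C^\infty(\Gamma\backslash G)$. It is admissible, and it is a direct sum of irreducible representations with the same multiplicities as $L^2(\Gamma\backslash G)$. The space $(\pi\otimes V)^{K_\ell}$ consists of the $\Gamma$-invariant sections of the bundle $G\times_{K_\ell}V$ on the vertices of $\mathcal D$. Define transport backwards along an arrow by $[ga,v]\mapsto[g,V(h)v]$. This is well defined, since the Iwahori decomposition gives $V(y)V(h)=V(h)V(a^{-1}ya)$ for $y\in K_\ell\cap aK_\ell a^{-1}$.

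The operator $T$ sums these transports over the outgoing arrows. So $\tr T^j$ is the sum of the traces of transport around the based closed paths of length $j$ in $\Gamma\backslash\mathcal D$. By Lemma~\ref{lem:coding}, these paths are the points $\Gamma g\ell$ fixed by the shift by $ej$. For such a point we have $g^{-1}\gamma g=a^jy$ with $\gamma\in\Gamma$ and $y\in G_\ell^0$, and the transport is $V(h^jy)=V(g^{-1}\gamma g,ej)$. Grouping the points into orbits gives
\[
\sum_{j\ge1}\frac{u^{ej}}{j}\tr T^j=\sum_c\sum_{i\ge1}\frac{u^{i\,l(c)}}{i}\tr V(h_c)^i.
\]
Thus $\det(1-u^eT)^{-1}=Z(\B_\Gamma,\ell,V,u)$, and \eqref{eq:T} finishes the proof.
\end{proof}

\section{Hecke polynomials and \texorpdfstring{$L$}{L}-functions}

By Theorem~\ref{thm:zeta}, a geodesic local factor yields an Ihara identity for all $\Gamma$ at once. We now state which Hecke determinants are geodesic.

\subsection{Monomial Hecke polynomials}
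Let $(K,\tau)$ be a level. The representation $X_\tau=\ind_K^G\tau^\vee$ is finitely generated and projective, and $\pi_\tau=\Hom_G(X_\tau,\pi)$. So the Hecke algebra $\End_G(X_\tau)$ acts on $\pi_\tau$. A \emph{Hecke polynomial} is an expression
\[
\Psi(u)=1+A_1u+\dots+A_du^d,\qquad A_i\in\End_G(X_\tau).
\]
The $A_i$ need not commute. Put $D_\Psi(\pi,u)=\det(\Psi(u)\mid\pi_\tau)$. We call $\Psi$ \emph{monomial} if, for each cuspidal pair $(L,\sigma)$, there are finitely many $c_j\in\C$ and $\lambda_j\in\fa_{L,\Q}$ with
\begin{equation}\label{eq:monomial}
D_\Psi\bigl(I_Q(\sigma\chi_s),u\bigr)=\prod_j\bigl(1-c_jq^{-\pair s{\lambda_j}}u\bigr)\qquad(s\in\fa_{L,\C}).
\end{equation}
Here $Q$ is any parabolic subgroup with Levi factor $L$. By conjugation, it is enough to consider $Q\supset P_0$.

\begin{theorem}\label{thm:criterion}
The local factor $D_\Psi$ is geodesic if and only if $\Psi$ is monomial.
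\end{theorem}

\subsection{Semisimple \texorpdfstring{$L$}{L}-factors}
Let $\mathcal W_F$ be the Weil group, with inertia subgroup $\mathcal I_F$, and let $\Fr$ correspond to $\varpi$ under class field theory. For a standard Levi subgroup $L$, let $Z_L$ be the identity component of $Z(\widehat L)^{\mathcal W_F}$. Its character group is a lattice in $\fa_{L,\Q}$, and restriction of characters from $Z_{M_0}$ to $Z_L$ is $p_L$.

Fargues and Scholze attach to each irreducible $\pi$ a semisimple parameter $\varphi_\pi:\mathcal W_F\to{}^LG=\widehat G\rtimes\mathcal W_F$. We identify their coefficient field with $\C$. For the Main Theorem we need only two properties \cite[Theorem~I.9.6]{FS}. Let $\xi$ be an irreducible representation of $L$.
\begin{itemize}
\item[(L1)] If $\pi$ is a subquotient of $I_Q\xi$, then $\varphi_\pi$ is conjugate to the composite of $\varphi_\xi$ with ${}^LL\subset{}^LG$.
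\item[(L2)] We have $\varphi_{\xi\chi_s}=\widehat\chi_s\varphi_\xi$. Here $\widehat\chi_s:\mathcal W_F/\mathcal I_F\to Z_L$ is defined by $\lambda(\widehat\chi_s(\Fr))=q^{-\pair s\lambda}$ for all characters $\lambda$ of $Z_L$.
\end{itemize}
Any other correspondence with these properties would serve equally well.

Let $r$ be a finite-dimensional representation of ${}^LG$, algebraic on $\widehat G$ and smooth on $\mathcal W_F$. Set
\[
L(\pi,r,u)=\det\bigl(1-u\,r(\varphi_\pi(\Fr))\mid r^{\varphi_\pi(\mathcal I_F)}\bigr)^{-1}.
\]
Let $\Sigma(r)\subset\fa_\Q$ be the set of weights of $Z_{M_0}$ in $r$, and put
\begin{equation}\label{eq:N}
\mathcal N(r)=\{\nu\in\fa_\Q\text{ dominant}:\ \nu\in p_{M_\nu}(\Sigma(r))\}.
\end{equation}
This set is finite, since there are finitely many standard Levi subgroups. It should be compared with the set of Newton points in Kottwitz's $B(G,\mu)$ \cite{Ko}.

\begin{lemma}\label{lem:L}
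There is a monomial Hecke polynomial $\Psi$ such that
\[
D_\Psi(\pi,u)=L(\pi,r,u)^{-\dim\pi_\tau}
\]
for every irreducible $\pi$. Moreover, \eqref{eq:monomial} holds for every irreducible representation $\sigma$ of every standard Levi subgroup $L$, with all $\lambda_j$ in $p_L(\Sigma(r))$.
\end{lemma}

\begin{proof}
The torus $Z_L$ is central in ${}^LL$, so $\varphi_\sigma$ preserves its weight spaces in $r$. By (L2), twisting by $\chi_s$ leaves the inertia invariants unchanged and multiplies the Frobenius eigenvalues in weight $\lambda$ by $q^{-\pair s\lambda}$. By (L1), every irreducible subquotient $\pi$ of $I_Q(\sigma\chi_s)$ therefore satisfies
\[
L(\pi,r,u)^{-1}=\prod_j(1-c_jq^{-\pair s{\lambda_j}}u),\qquad\lambda_j\in p_L(\Sigma(r)),
\]
with $c_j,\lambda_j$ depending only on $\sigma$.

Taking $\sigma$ cuspidal shows that the coefficients of this polynomial are functions on $\Omega(G)$. They are regular, because on each component they become regular on a finite covering of the torus of unramified characters. By (B1) they act on $X_\tau$, and this defines $\Psi$. Finally, $\dim I_Q(\sigma\chi_s)_\tau$ is independent of $s$ by Mackey's formula, since $\chi_s$ is trivial on compact subgroups.
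\end{proof}

\section{Proof of the Main Theorem}

We replace a Hecke polynomial by a representation with an endomorphism and state the theorem on supports. We then study the contribution of each velocity and complete the proof.

\subsection{Modules and their determinants}
A \emph{module} for $G$ will mean a finitely generated representation $X$ together with an endomorphism $t\in\End_G(X)$. Put
\[
D_X(\pi,u)=\prod_{i\ge0}\det\bigl(1-ut\mid\Ext_G^i(X,\pi)\bigr)^{(-1)^i}.
\]
By (B1), these spaces are finite-dimensional and vanish for large $i$. The long exact sequences show that $D_X$ is a local factor and is multiplicative in exact sequences of modules.

The \emph{support} of $X$ is the zero set in $\Omega(G)\times\C$ of its annihilator in $\fz(G)[t]$. Only finitely many components of $\Omega(G)$ occur in any argument, so we may treat this ring as a finitely generated $\C$-algebra.

\begin{lemma}\label{lem:support}
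A point $(\omega,b)$ lies in $\supp X$ if and only if there are an irreducible $\pi$ with cuspidal support $\omega$ and a nonzero $G$-map $f:X\to\pi$ with $f\circ t=bf$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of the point. Choose a compact open $K'$ such that $X^{K'}$ generates $X$. Then $X$ has the same annihilator as the finite $\fz(G)[t]$-module $X^{K'}$. By Nakayama's lemma, the point is in the support exactly when $X/\mathfrak mX\ne0$. A nonzero finitely generated representation has an irreducible quotient.
\end{proof}

\subsection{Branches}
Take a cuspidal pair $(L,\sigma)$, a rational subspace $\fb\subset\fa_L$, a vector $\nu\in\fb_\Q$, and $c\in\C$. We call
\begin{equation}\label{eq:branch}
S=\bigl\{\bigl([L,\sigma\chi_s],\,cq^{-\pair s\nu}\bigr):s\in\fb_\C\bigr\}\subset\Omega(G)\times\C
\end{equation}
a \emph{branch} of dimension $\dim\fb$. For a suitable lattice $\Lambda\subset\fb_\Q$ of full rank, the parametrization factors through the algebraic torus $\fb_\C/\frac{2\pi i}{\log q}\Lambda$. This torus is finite over $\Omega(G)$, so $S$ is Zariski closed.

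\begin{theorem}\label{thm:support}
If $\supp X$ is contained in a finite union of branches, then $D_X$ is geodesic.
\end{theorem}

The proof is given in Section~6.

\subsection{Pure factors}
Let $M$ be a Levi subgroup and $\nu\in\fa_{M,\Q}$. A local factor $E$ on $M$ is \emph{pure of slope $\nu$} if
\[
E\bigl(I_Q^M(\xi\chi_s),u\bigr)=E\bigl(I_Q^M\xi,\,q^{-\pair s\nu}u\bigr)
\]
for every parabolic $Q\subset M$ with Levi factor $L$, every $\xi\in\mathcal R(L)$ and every $s\in\fa_{L,\C}$. The case $Q=M$ is included. Pure factors of slope $\nu$ form a group.

\begin{lemma}\label{lem:pure}
If $\ell$ has velocity $\nu$, then $E_{\ell,V}$ is pure of slope $\nu$.
\end{lemma}

\begin{proof}
Inflate $\chi_s$ to $Q$. Suppose that $(g,m)\in G_\ell$, $y\in M$ and $ygy^{-1}\in Q$. By \eqref{eq:compact}, the element $(ygy^{-1})^kz^{-m}$ lies in a compact subgroup of $Q$. So $H_L$ sends the Levi component of $ygy^{-1}$ to $m\nu$, and $\chi_s(ygy^{-1})=q^{-m\pair s\nu}$. We can therefore define, on one double coset at a time, a function $\psi:M\to\C^\times$ with
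\[
\psi(pyg)=\chi_s(p)\,\psi(y)\,q^{-m\pair s\nu}\qquad(p\in Q,\ (g,m)\in G_\ell).
\]
It is right invariant under the open subgroup $G_\ell^0$. Multiplication by $\psi$ identifies the twist of $I^M_Q\xi$ by $(g,m)\mapsto q^{-m\pair s\nu}$ with $I_Q^M(\xi\chi_s)$, as representations of $G_\ell$.
\end{proof}

Every geodesic factor is consequently a finite product
\begin{equation}\label{eq:layers}
D=\prod_{\nu\text{ dominant}}E_\nu\circ J_{P_\nu},\qquad E_\nu\text{ pure of slope $\nu$ on }M_\nu.
\end{equation}
This form is preserved on passing to a Levi subgroup. Let $Q\supset P_0$ have Levi factor $L$. The double cosets $W_{M_\nu}wW_L$ correspond to the vectors $\mu=w^{-1}\nu$ in $W\nu$ that are dominant for $L$. So (B3) gives
\begin{equation}\label{eq:constant}
D\circ I_Q=\prod_\mu E^\mu\circ J^L_{L\cap P_\mu},\qquad
E^\mu=E_\nu\circ I^{M_\nu}_{M_\nu\cap wQ}\circ w.
\end{equation}
By induction in stages, $E^\mu$ is pure of slope $\mu$ on $L\cap M_\mu$. Each $\mu$ arises from a single dominant $\nu$. When $L=M_\nu$, we have $E^\nu=E_\nu$. Purity also gives, for $s\in\fa_{L,\C}$,
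\begin{equation}\label{eq:twist}
D\bigl(I_Q(\xi\chi_s),u\bigr)=\prod_\mu E^\mu\bigl(J^L_{L\cap P_\mu}\xi,\ q^{-\pair s\mu}u\bigr).
\end{equation}

\begin{proposition}\label{prop:unique}
The factors $E_\nu$ in \eqref{eq:layers} are determined by $D$.
\end{proposition}

\begin{proof}
We assume $D=1$ and show that every $E_\nu=1$, by induction on the semisimple rank. If $M_\nu\ne G$, apply the induction hypothesis to \eqref{eq:constant} with $L=M_\nu$. This gives $E_\nu=E^\nu=1$. The remaining $\nu$ lie in $\fa_G$, and
\[
\prod_\nu E_\nu(\pi,q^{-\pair s\nu}u)=1\qquad(s\in\fa_{G,\C}).
\]
Take the coefficient of $u^m$ in the logarithm. The characters $s\mapsto q^{-m\pair s\nu}$ are distinct, hence linearly independent. So each $\log E_\nu(\pi,u)$ vanishes.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $\Psi$ is monomial. Put $X=X_\tau^{\oplus d}$, and choose $t$ so that it acts on $\Hom_G(X,\pi)=\pi_\tau^{\oplus d}$ as the block companion matrix of $\Psi$. Since $X$ is projective, $D_X=D_\Psi$. Choose a pair $(L,\sigma)$ in each of the finitely many components involved in $X$. If $([L,\sigma\chi_s],b)\in\supp X$, then Lemma~\ref{lem:support} shows that $b$ is an eigenvalue of $t$ on $\Hom_G(X,I_Q(\sigma\chi_s))$. By \eqref{eq:monomial}, $b$ is zero or one of the $c_jq^{-\pair s{\lambda_j}}$. Thus $\supp X$ lies in a finite union of branches, and Theorem~\ref{thm:support} applies.

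Conversely, suppose that $D_\Psi$ is geodesic. Apply \eqref{eq:twist} to each $D_{\ell,V}$ with $\xi=\sigma$. Every factor on the right is then a polynomial in $q^{-\pair s\mu}u$. Hence
\[
D_\Psi(I_Q(\sigma\chi_s),u)=\prod_j(1-c_jq^{-\pair s{\lambda_j}}u)^{n_j}
\]
with $n_j\in\Z$ and distinct pairs $(c_j,\lambda_j)\in\C^\times\times\fa_{L,\Q}$. For general $s$, the numbers $c_jq^{-\pair s{\lambda_j}}$ are distinct. The left side is a polynomial in $u$, so all $n_j\ge0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\Psi$ from Lemma~\ref{lem:L}. By Theorem~\ref{thm:criterion}, $D_\Psi=\prod_iD_{\ell_i,V_i}^{\epsilon_i}$. Group the factors by velocity as in \eqref{eq:layers}.

We claim that $E_\nu=1$ if $\nu\notin\mathcal N(r)$. Use \eqref{eq:twist} with $L=M_\nu$ and $\xi$ irreducible. By Lemma~\ref{lem:L}, the coefficient of $u^m$ in the logarithm of the left side is a combination of the characters $q^{-m\pair s\lambda}$ with $\lambda\in p_L(\Sigma(r))$. The character $q^{-m\pair s\nu}$ is not among them. Linear independence gives
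\[
\prod_{p_L(\mu)=\nu}E^\mu\circ J^L_{L\cap P_\mu}=1.
\]
Proposition~\ref{prop:unique}, applied to $L$, now shows that $E_\nu=E^\nu=1$.

We may therefore discard all $\ell_i$ whose velocity $\nu_i$ is outside $\mathcal N(r)$. Multiplying over the spectrum of $\Gamma$ and using Theorem~\ref{thm:zeta}, we obtain
\[
L(\Gamma,\tau,r,u)=\prod_iZ\bigl(\B_\Gamma,\ell_i,V_i,q^{-\pair\rho{\nu_i}}u\bigr)^{\epsilon_i}.
\]
Absorbing the powers of $q$ in the $V_i$ completes the proof.
\end{proof}

\begin{remark}
Semisimplification cannot be dropped from the local identity. Take $G=\PGL_2(F)$, let $K$ be an Iwahori subgroup, and define $D(\pi,u)=L^{\rm GJ}(\pi,u)^{-\dim\pi^K}$ on irreducible $\pi$, using the Godement--Jacquet factor. On an irreducible unramified principal series, the coefficient of $u^4$ in $D$ is $1$. On the principal series with constituents $1$ and $\St$, the degree of $D$ is $3$. So $D$ is discontinuous in $s$, and by \eqref{eq:twist} it is not geodesic.
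\end{remark}

\section{Technical proof of Theorem~\ref{thm:support}}

We first treat modules on which a power of $t$ agrees with a central element. We then reduce to that case by induction on the dimension of the branches.

\subsection{Modules of constant slope}
Fix a dominant $\nu\in\fa_\Q$, and let $M$, $k$ and $z$ be as in Section~\ref{s:geo}.

\begin{proposition}\label{prop:constant}
Let $Y$ be a module for $M$ killed by a power of $t^k-bz$, where $b\in\C^\times$. Then $D_Y$ is a finite product of factors $E_{\ell,V}^{\pm1}$ with $\ell$ of velocity $\nu$.
\end{proposition}

\begin{proof}
Filtering $Y$ by the powers of $t^k-bz$, we may assume $t^k=bz$. Rescaling $t$ rescales $u$, so we may also assume $b=1$. Let $(g,m)$ act by $gt^{-m}$. This identifies modules satisfying $t^k=z$ with finitely generated representations of
\[
M'=(M\times\Z)/\langle(z,k)\rangle.
\]
The group $M$ is open and normal of index $k$ in $M'$.

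Resolve $Y$ by finitely generated projective representations of $M'$, which is possible by noetherianity. By (B1), a sufficiently high syzygy is projective over $M$. Averaging over $M'/M$ shows that it is projective over $M'$. So the resolution can be taken finite, and we may assume that $Y$ is projective.

Let $F'=F(\varpi')$ with $\varpi'^k=\varpi$. The homomorphism
\[
M'\to M(F')\times\Z/k\Z,\qquad(g,m)\mapsto\bigl(g\cdot(k\nu)(\varpi')^{-m},\ m\bmod k\bigr)
\]
is injective. It is a closed embedding, since its restriction to $M$ is one. Thus $M'$ is a closed subgroup of some $\GL_d(F)$. By Theorem~\ref{thm:BL}, we may assume that $Y$ is compactly induced from a finite-dimensional representation of a compact open subgroup $C\subset M'$.

The group $M'$ acts isometrically on $\B_M$ by $(g,m)\cdot y=gy-m\nu$. By the Bruhat--Tits fixed point theorem, $C$ fixes a point $x$. After conjugating by $M$, we have $x\in\A$. For $\ell(\theta)=x+\theta\nu$, the stabilizer of $x$ in $M'$ is the compact open subgroup $G_\ell/\langle(z,k)\rangle$. Induction in stages gives
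\[
Y=\ind_{G_\ell}^{M\times\Z}V^\vee
\]
for some finite-dimensional representation $V$ of $G_\ell$.

As a representation of $M$, this is the projective representation
\[
\bigoplus_{j=0}^{e-1}t^j\ind_{G^0_\ell}^MV^\vee.
\]
So $\Hom_M(Y,\xi)$ is a sum of $e$ copies of $\Hom_{G_\ell^0}(V^\vee,\xi)=(\xi\otimes V)^{G_\ell^0}$, permuted cyclically by $t$. The element $h$ acts on $Y$ by $at^{-e}$. For $v\in V^\vee$ and $f\in\Hom_M(Y,\xi)$, we get $f(t^ev)=\xi(a)f(h^{-1}v)$. Hence $t^e$ acts on the first copy as $h$, and $D_Y=E_{\ell,V}$.
\end{proof}

\subsection{Exceptional parameters}
Fix a branch $S$ as in \eqref{eq:branch}. Call a subset of $\fb_\C$ \emph{exceptional} if it is contained in a finite union of sets
\[
\{s\in\fb_\C:q^{-\pair s\beta}=b\},
\]
where $b\in\C^\times$ and $\beta\in\fa_\Q$ is not orthogonal to $\fb$.

\begin{lemma}\label{lem:cut}
The image in $S$ of an exceptional set lies in a finite union of branches of dimension $\dim\fb-1$.
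\end{lemma}

\begin{proof}
Shrink $\Lambda$ so that $\pair\Lambda\beta\subset\Z$. Then $q^{-\pair s\beta}$ is a nontrivial character of the torus parametrizing $S$. Each of its fibers is a finite union of cosets of the subtorus corresponding to $\fb'=\fb\cap\beta^\perp$. The coset through $s_0$ maps onto the branch with cuspidal pair $(L,\sigma\chi_{s_0})$, subspace $\fb'$ and constant $cq^{-\pair{s_0}\nu}$, whose vector is the orthogonal projection of $\nu$ to $\fb'$.
\end{proof}

Put $M=M_\nu$ and $Q=P_{-\nu}$. Since $\nu\in\fa_L$, we have $L\subset M$.

\begin{lemma}\label{lem:walls}
For $s$ outside an exceptional set, the following holds. If $\pi$ is irreducible with cuspidal support $[L,\sigma\chi_s]$, then $J_Q\pi$ has an irreducible subquotient whose cuspidal support in $\Omega(M)$ is $[L,\sigma\chi_s]$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a root of $A_L$ in $G$ that is not a root in $M$. Let $L_\alpha\supset L$ be the Levi subgroup with $\fa_{L_\alpha}=\fa_L\cap\alpha^\perp$. Reducibility of the representation of $L_\alpha$ induced from $\sigma\chi_s$ is unaffected by unramified twists of $L_\alpha$. It therefore depends only on $\pair s\alpha$. By (B4), it occurs for only finitely many values of $q^{-\pair s\alpha}$. Since $\pair\alpha\nu\ne0$ and $\nu\in\fb$, these values define an exceptional set.

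Take $s$ outside all these sets. For each such $\alpha$, the inductions of $\sigma\chi_s$ from the two parabolic subgroups of $L_\alpha$ with Levi factor $L$ are irreducible, and hence isomorphic by (B4).

Embed $\pi$ in $I_{Q'}(\sigma\chi_s)$ for some $Q'$ with Levi factor $L$, and put $Q''=(Q'\cap M)N_{-\nu}$. A minimal gallery between the chambers of $Q'$ and $Q''$ in $\fa_L$ crosses only walls $\alpha^\perp$ with $\alpha$ outside $M$. Applying induction in stages at each wall gives
\[
I_{Q'}(\sigma\chi_s)\simeq I_{Q''}(\sigma\chi_s)=I_QI^M_{Q'\cap M}(\sigma\chi_s).
\]
Adjunction yields a nonzero map $J_Q\pi\to I^M_{Q'\cap M}(\sigma\chi_s)$.
\end{proof}

\subsection{Induction on the support}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
We use induction on the largest dimension $d$ of the given branches. The case $d=-1$ means $X=0$.

By the Nullstellensatz, a product of powers of the ideals of the branches kills $X$. After filtering $X$, we may assume that its support lies in a single branch $S$ as in \eqref{eq:branch}. If $c=0$, then $t$ is nilpotent and $D_X=1$. Assume $c\ne0$. Conjugating the data by $W$, we may take $\nu$ dominant. Keep the notation $M$, $Q$, $k$ and $z$.

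\smallskip
\noindent\emph{Step 1: the branches above $S$.}
For $w\in W$ with $wL\subset M$, put
\[
S_w=\bigl\{\bigl([wL,w(\sigma\chi_s)],\,cq^{-\pair s\nu}\bigr):s\in\fb_\C\bigr\}\subset\Omega(M)\times\C.
\]
These are branches for $M$, and their union is the inverse image of $S$. We have $S_w=S_1$ for $w\in W_M$. Let $S^\dagger$ be the union of the $S_w$ with $w\notin W_M$.

The element $z$ defines a unit of $\fz(M)$. At the point of $S_w$ with parameter $s$, we have
\[
t^kz^{-1}=b_w\,q^{-k\pair{s}{\nu-w^{-1}\nu}}
\]
for a constant $b_w\in\C^\times$. In particular, $t^k-b_1z$ vanishes on $S_1$. If $w\notin W_M$, then $w^{-1}\nu\neq\nu$. These vectors have the same norm, so $\pair\nu{\nu-w^{-1}\nu}>0$. Thus $\nu-w^{-1}\nu$ is not orthogonal to $\fb$, and the parameters at which $S_w$ meets $S_1$ form an exceptional set. By Lemma~\ref{lem:cut}, the image of $S_1\cap S^\dagger$ in $S$ lies in a finite union of branches of dimension less than $d$.

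\smallskip
\noindent\emph{Step 2: comparison with an induced module.}
Let $\mathfrak p$ and $\mathfrak q$ be the ideals of $S_1$ and $S^\dagger$ in $\fz(M)[t]$. By (B2), $J_QX$ is supported in $S_1\cup S^\dagger$. So it is killed by $(\mathfrak p\mathfrak q)^n$ for some $n$. Put
\[
Y=J_QX/\mathfrak p^nJ_QX.
\]
Then $Y$ is supported in $S_1$, and the kernel of $J_QX\to Y$ is supported in $S^\dagger$. Let $\eta:X\to I_QY$ be adjoint to this projection. It commutes with $t$, so we have an exact sequence of modules supported in $S$:
\begin{equation}\label{eq:exact}
0\to X'\to X\xrightarrow{\ \eta\ }I_QY\to X''\to0.
\end{equation}

We claim that $J_QX'$ and $J_QX''$ are supported in $S^\dagger$. Let $\varepsilon:J_QI_QY\to Y$ be the counit. The composite $\varepsilon\circ J_Q\eta$ is the projection onto $Y$. Hence $J_QX'\subset\mathfrak p^nJ_QX$, which proves the claim for $X'$. It also follows that $J_QX''$ is a quotient of $\ker\varepsilon$.

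By (B3), $\ker\varepsilon$ is filtered by the modules
\[
I^M_{M\cap wQ}\,w\,J^M_{M\cap w^{-1}Q}Y,\qquad w\notin W_M.
\]
By (B2), each point in the support of such a module has the form $([wL',w\sigma'],b)$, where $L'\subset M\cap w^{-1}M$ and $([L',\sigma'],b)\in S_1$. Then $(L',\sigma')=w'(L,\sigma\chi_s)$ and $b=cq^{-\pair s\nu}$ for some $w'\in W_M$ and $s\in\fb_\C$. So the point lies in $S_{ww'}\subset S^\dagger$. This proves the claim.

\smallskip
\noindent\emph{Step 3: the error terms have smaller support.}
Take a point in the support of $X'$, and let $s$ be a parameter for it in \eqref{eq:branch}. By Lemma~\ref{lem:support}, $X'$ has an irreducible quotient $\pi$ with cuspidal support $[L,\sigma\chi_s]$ on which $t$ acts by $cq^{-\pair s\nu}$. Suppose that $s$ is outside the exceptional set of Lemma~\ref{lem:walls}. Since $J_QX'$ surjects onto $J_Q\pi$, the point of $S_1$ with parameter $s$ lies in $\supp J_QX'$. By Step~2, it lies in $S_1\cap S^\dagger$.

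Step~1 and Lemma~\ref{lem:cut} now show that $\supp X'$ lies in a finite union of branches of dimension less than $d$. The same argument applies to $X''$. By induction, $D_{X'}$ and $D_{X''}$ are geodesic.

\smallskip
\noindent\emph{Step 4: the induced term.}
The exact functor $I_Q$ has the exact right adjoint $J_{P_\nu}$. Therefore
\[
\Ext^i_G(I_QY,\pi)=\Ext^i_M(Y,J_{P_\nu}\pi),
\]
compatibly with $t$, and $D_{I_QY}=D_Y\circ J_{P_\nu}$. Since $t^k-b_1z\in\mathfrak p$, Proposition~\ref{prop:constant} shows that this factor is geodesic. By \eqref{eq:exact}, so is
\[
D_X=D_{X'}\,D_{I_QY}\,D_{X''}^{-1}.\qedhere
\]
\end{proof}

\section{General linear groups}

We now compute the geodesics and twists for the standard $L$-function. This section does not use Theorem~\ref{thm:BL}. Write $G_n=\GL_n(F)$ and $K_n=\GL_n(\mathcal O)$, where $\mathcal O$ is the ring of integers, and let $\tau$ be a finite-dimensional representation of $K_n$. Any level reduces to this case by conjugation and induction. The parameters of \cite{FS} are the usual semisimple ones for $G_n$. So $L(\pi,u)^{-1}$ is the product of $1-\chi(\varpi)u$ over the unramified characters $\chi$ of $F^\times$ in the cuspidal support of $\pi$, counted with multiplicity.

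\subsection{The geodesics and their twists}
For $1\le j\le n$, put $\nu_j=(1/j,\dots,1/j,0,\dots,0)$, with $j$ nonzero entries. Then $P_j=P_{\nu_j}$ has Levi factor $G_j\times G_{n-j}$, and $\pair\rho{\nu_j}=(n-j)/2$. Let $N_j$ be its unipotent radical.

The $G_j$-orbits of facets in the reduced building of $G_j$ are indexed by the set $\mathcal C_j$ of circular partitions of $j$, that is, ordered partitions up to rotation. For $\mathbf a\in\mathcal C_j$ with $|\mathbf a|$ parts, choose a corresponding facet $C_{\mathbf a}$ in the standard apartment. It has dimension $|\mathbf a|-1$. Let $\ell_{\mathbf a}$ be the standard geodesic of velocity $\nu_j$ starting at $(x_1,x_2)$, where $x_1$ lies above the barycenter of $C_{\mathbf a}$ and $x_2$ has stabilizer $K_{n-j}$. Then
\[
G_{\ell_{\mathbf a}}\simeq\mathrm{Stab}_{G_j}(C_{\mathbf a})\times K_{n-j},
\]
and the map to $\Z$ is $\val\det$. Let $\epsilon_{\mathbf a}$ be the sign of the permutation action on the vertices of $C_{\mathbf a}$.

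Write $\times$ for normalized induction, and $1_l$ and $\St_l$ for the trivial and Steinberg representations of $G_l$. For $0\le i<j$, define a virtual representation of $K_{n-j}$ by
\[
\tau_{j,i}=\sum_{l=0}^i(-1)^l\bigl((1_{j-l}\times\St_l)\otimes\tau^{N_j\cap K_n}\bigr)^{K_j}.
\]
We extend $D_{\ell,V}$ and $Z(\B_\Gamma,\ell,V,u)$ multiplicatively to virtual $V$, and put
\[
D_{j,i}(\pi,u)=\prod_{\mathbf a\in\mathcal C_j}D_{\ell_{\mathbf a},\,\epsilon_{\mathbf a}\otimes\tau_{j,i}}\bigl(\pi,q^{i+(n-j)/2}u\bigr)^{(-1)^{|\mathbf a|+1}}.
\]
For $j<n$, the symmetry group of the image of $\ell_{\mathbf a}$ in the building of $\PGL_n(F)$ is $G_{\ell_{\mathbf a}}/\mathcal O^\times$. If $\tau$ is trivial on scalars, then $\epsilon_{\mathbf a}\otimes\tau_{j,i}$ descends to this group. We keep the same notation for the image.

\begin{theorem}\label{thm:GL}
\textup{(1)} For every irreducible representation $\pi$ of $G_n$,
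\[
L(\pi,q^{(n-1)/2}u)^{-\dim\pi_\tau}=\prod_{0\le i<j\le n}D_{j,i}(\pi,u).
\]
\textup{(2)} If $\pi$ is generic, its Godement--Jacquet factor satisfies
\[
L^{\rm GJ}(\pi,q^{(n-1)/2}u)^{-\dim\pi_\tau}=\prod_{j=1}^nD_{j,0}(\pi,u).
\]
\textup{(3)} Let $\tau$ be trivial on scalars, and let $\Gamma\subset\PGL_n(F)$ be discrete, torsion-free, cocompact and type-preserving. Then
\begin{multline*}
L(\Gamma,\tau,\mathrm{std},q^{(n-1)/2}u)\prod_{i=0}^{n-1}(1-q^{in}u^n)^{\chi(\B_\Gamma)\dim\tau_{n,i}}\\
=\prod_{0\le i<j<n}\ \prod_{\mathbf a\in\mathcal C_j}Z(\B_\Gamma,\ell_{\mathbf a},\epsilon_{\mathbf a}\otimes\tau_{j,i},q^iu)^{(-1)^{|\mathbf a|+1}}.
\end{multline*}
\end{theorem}

\subsection{The transverse building}
For $y\in\C^\times$, let $1_j(y)$ be the character $y^{\val\det}$ of $G_j$. Its cuspidal support determines $y$. Let $G_j^1$ be the kernel of $\val\det$, and let $\Pi$ be the class of valuation $1$ in $G_j/G_j^1$. The oriented chain complex $C_\bullet$ of the reduced building is a projective resolution of the trivial representation of $G_j^1$. Put
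\[
\mathcal E_j(\xi,u)=\prod_p\det\bigl(1-u\Pi\mid\Hom_{G_j^1}(C_p,\xi)\bigr)^{(-1)^p}.
\]
The $G_j$-orbit of $C_{\mathbf a}$ splits into $G^1_j$-orbits, which $\Pi$ permutes cyclically. The stabilizer of $C_{\mathbf a}$ acts on its orientation by $\epsilon_{\mathbf a}$. So, in the notation \eqref{eq:E} for the group $G_j$,
\begin{equation}\label{eq:EP}
\mathcal E_j=\prod_{\mathbf a\in\mathcal C_j}E_{\ell_{\mathbf a},\epsilon_{\mathbf a}}^{(-1)^{|\mathbf a|+1}}.
\end{equation}

\begin{lemma}\label{lem:EP}
We have $\mathcal E_j(\xi,u)=\prod_y(1-yu)^{e_{j,y}(\xi)}$ for homomorphisms $e_{j,y}:\mathcal R(G_j)\to\Z$ with the following properties.
\begin{itemize}
\item[\textup{(a)}] $e_{j,y}(1_j(y))=1$.
\item[\textup{(b)}] $e_{j,y}$ vanishes on irreducible representations whose cuspidal support differs from that of $1_j(y)$.
\item[\textup{(c)}] $e_{j,y}$ vanishes on representations induced from proper parabolic subgroups.
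\end{itemize}
\end{lemma}

\begin{proof}
Factoring the determinants defines $e_{j,y}$. It is the alternating multiplicity of the eigenvalue $y$ of $\Pi$ on the cohomology groups
\[
\Ext^p_{G_j^1}(1,\xi)=\Ext^p_{G_j}(\C[G_j/G_j^1],\xi).
\]
The quotient of the building by $G_j^1$ is a simplex, which gives (a).

The center $\fz(G_j)$ acts on $\C[G_j/G^1_j]$ through the homomorphism to $\C[\Pi^{\pm1}]$ dual to the map that sends $y$ to the cuspidal support of $1_j(y)$. For irreducible $\xi$, the $\Ext$ groups are killed by the maximal ideal of the cuspidal support of $\xi$. This gives (b).

By \eqref{eq:EP} and Lemma~\ref{lem:pure}, $\mathcal E_j(I_Q(\xi\chi_s),u)$ is constant for $s$ orthogonal to $(1,\dots,1)$. If $Q$ is proper and $s$ is general in this subspace, no constituent has the cuspidal support of a character. So (c) follows from (b).
\end{proof}

\subsection{An identity of derivations}
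We recall some results of Zelevinsky \cite{Ze}. The group $\mathcal R=\bigoplus_{n\ge0}\mathcal R(G_n)$ is a commutative Hopf algebra, with product $\times$ and coproduct given by the Jacquet functors. It is a polynomial ring on the representations $\langle\Delta\rangle$ attached to cuspidal segments. By Lemma~\ref{lem:EP}(c), the map
\[
\partial_{j,y}=(e_{j,y}\otimes1)\circ J_{P_j},
\]
taken to be zero in degrees less than $j$, is a derivation of $\mathcal R$. Equation \eqref{eq:EP} gives
\begin{equation}\label{eq:Dji}
D_{j,i}(\pi,u)=\prod_y\bigl(1-yq^{i+(n-j)/2}u\bigr)^{\dim(\partial_{j,y}\pi)_{\tau_{j,i}}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
Fix an unramified character $\chi$ of $F^\times$. For integers $b<c$, let $z_{bc}$ be the character of $G_{c-b}$ with cuspidal support $\chi|\cdot|^b,\dots,\chi|\cdot|^{c-1}$. Let $\St_{bc}$ be the twisted Steinberg representation with the same support. Put $z_{bb}=\St_{bb}=1$, and $z_{bc}=0$ for $b>c$.

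The $z_{bc}$ with $b<c$ are the generators $\langle\Delta\rangle$ on the cuspidal line of $\chi$. The coproduct of $z_{bc}$ is $\sum_mz_{bm}\otimes z_{mc}$. Let $\mathbf z=(z_{bc})$, a unipotent upper triangular matrix. The usual expression of the Steinberg representation as an alternating sum of induced characters says that
\[
(\mathbf z^{-1})_{bc}=(-1)^{c-b}\St_{bc}\qquad(b\le c).
\]

Write $\partial_{bc}=\partial_{j,y}$, where $z_{bc}=1_j(y)$. Thus
\begin{equation}\label{eq:jy}
j=c-b,\qquad y=\chi(\varpi)q^{-(b+c-1)/2}.
\end{equation}
By Lemma~\ref{lem:EP}, $\partial_{bc}z_{b'c'}=\delta_{bb'}z_{cc'}$, and $\partial_{bc}$ kills the generators on all other cuspidal lines. Hence, for a strictly upper triangular matrix $\mathbf w$ over $\mathcal R$, the derivation
\[
\partial_{\mathbf w}=\sum_{b<c}w_{bc}\times\partial_{bc}
\]
satisfies $\partial_{\mathbf w}\mathbf z=\mathbf w\mathbf z$. The sum is finite on each element of $\mathcal R$.

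\smallskip
(1) Let $\partial_\chi$ be the derivation that multiplies an irreducible representation by the multiplicity of $\chi$ in its cuspidal support. Let $\mathbf p$ be the diagonal projection onto the indices $\le0$. Then $\partial_\chi\mathbf z=\mathbf p\mathbf z-\mathbf z\mathbf p$. Comparing on generators gives $\partial_\chi=\partial_{\mathbf w}$ with $\mathbf w=\mathbf p-\mathbf z\mathbf p\mathbf z^{-1}$. The entry $w_{bc}$ vanishes unless $b\le0<c$, and in that case
\[
w_{bc}=\sum_{0<m\le c}z_{bm}\times(\mathbf z^{-1})_{mc}=\sum_{l=0}^{c-1}(-1)^lz_{b,c-l}\times\St_{c-l,c}.
\]
Put $i=c-1$. The pairs $b\le0<c$ correspond to the pairs $0\le i<j$. Unramified twists do not affect restriction to $K_j$. So the Iwasawa decomposition and Frobenius reciprocity give
\[
\dim(w_{bc}\times\xi)_\tau=\dim\xi_{\tau_{j,i}}\qquad(\xi\in\mathcal R(G_{n-j})).
\]
Also, \eqref{eq:jy} says that $yq^{i+(n-j)/2}=\chi(\varpi)q^{(n-1)/2}$. By \eqref{eq:Dji}, the exponent of $1-\chi(\varpi)q^{(n-1)/2}u$ on the right side of (1) is therefore $\dim(\partial_\chi\pi)_\tau$. This is also its exponent on the left. Since $\chi$ was arbitrary, (1) follows.

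\smallskip
(2) The terms with $i=0$ form the column $c=1$ of $\mathbf w$. They give the matrix $\mathbf w'=(\mathbf z-1)\mathbf e$, where $\mathbf e$ is the diagonal projection onto the index $1$. We compute
\[
\partial_{\mathbf w'}(\mathbf z^{-1})=-\mathbf z^{-1}\mathbf w'=(\mathbf z^{-1}-1)\mathbf e.
\]
So $\partial_{\mathbf w'}$ fixes the $\St_{b1}$ with $b\le0$ and kills every other essentially square-integrable representation. These $\St_{b1}$ are exactly the essentially square-integrable representations whose Godement--Jacquet factor has a pole at $\chi(\varpi)u=1$, and the pole is simple \cite{Ja}.

A generic $\pi$ is a product of essentially square-integrable representations \cite[Theorem~9.7]{Ze}, and its Godement--Jacquet factor is the product of theirs \cite{Ja}. Hence $\partial_{\mathbf w'}$ multiplies $\pi$ by the order of that pole. We conclude as in (1).

\smallskip
(3) Multiply (1) over the spectrum of $\Gamma$. Theorem~\ref{thm:zeta} evaluates the factors with $j<n$. The factors with $j=n$ give $\mathcal E_n(\pi_\Gamma,q^iu)^{\dim\tau_{n,i}}$, where $\pi_\Gamma=C^\infty(\Gamma\backslash\PGL_n(F))$.

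Since $\Gamma$ preserves types, $\pi_\Gamma$ splits into $n$ summands stable under $G_n^1$, according to $\val\det$ modulo $n$. Each contributes to $\Hom_{G_n^1}(C_p,\pi_\Gamma)$ a space whose dimension is the number of $p$-facets of $\B_\Gamma$. The operator $\Pi$ permutes these spaces cyclically, and $\Pi^n=1$. Hence $\mathcal E_n(\pi_\Gamma,u)=(1-u^n)^{\chi(\B_\Gamma)}$, which proves (3).
\end{proof}

\begin{example}
Let $\tau$ be trivial. Then $\tau_{j,0}$ is trivial and $\tau_{j,i}=0$ for $i>0$. For $\mathbf a\in\mathcal C_j$ with $k$ parts, the translates of $\ell_{\mathbf a}$ are the central lines of the $k$-geodesics of type $(\mathbf a,n-j)$ in \cite{KY}. Our length is their algebraic length. One step along such a strip permutes its $k$ edge lines cyclically, so $\epsilon_{\mathbf a}(h_c)$ is their sign $(-1)^{(k+1)l_G}$. Theorem~\ref{thm:GL}(3) becomes their identity
\[
(1-u^n)^{\chi(\B_\Gamma)}L(\Gamma,q^{(n-1)/2}u)=\prod_{k=1}^{n-1}Z_k^\epsilon(\B_\Gamma,u)^{(-1)^{k+1}}.
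\]
\end{example}

\begin{example}
Let $n=2$, and let $\tau$ be inflated from the Steinberg representation of $\PGL_2(\mathbb F_q)$. Then $\tau_{1,0}$ is trivial, $\dim\tau_{2,0}=0$ and $\dim\tau_{2,1}=-1$. So Ihara's zeta function also satisfies
\[
Z(\B_\Gamma,u)=(1-q^2u^2)^{-\chi(\B_\Gamma)}L(\Gamma,\tau,\mathrm{std},q^{1/2}u).
\]
This $L$-function omits the one-dimensional constituents and includes the unramified twists of the Steinberg representation.
\end{example}

\begin{thebibliography}{KLW2}
\bibitem[BL]{BL} A. Bartels and W. L\"uck, \emph{Recipes to compute the algebraic $K$-theory of Hecke algebras of reductive $p$-adic groups}, Algebr. Geom. Topol. 25 (2025), 1133--1154.
\bibitem[BL2]{BL2} A. Bartels and W. L\"uck, \emph{Algebraic $K$-theory of reductive $p$-adic groups}, arXiv:2306.03452.
\bibitem[Be]{Be} J. Bernstein, \emph{Representations of $p$-adic groups}, lecture notes, Harvard University, 1992.
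\bibitem[BD]{BD} J. Bernstein, \emph{Le ``centre'' de Bernstein} (written by P. Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.
\bibitem[BDK]{BDK} J. Bernstein, P. Deligne and D. Kazhdan, \emph{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. 47 (1986), 180--192.
\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.
\bibitem[Ca]{Ca} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.
\bibitem[Cl]{Cl} L. Clozel, \emph{The fundamental lemma for stable base change}, Duke Math. J. 61 (1990), 255--302.
\bibitem[Da]{Da} J.-F. Dat, \emph{On the $K_0$ of a $p$-adic group}, Invent. Math. 140 (2000), 171--226.
\bibitem[De1]{De1} A. Deitmar, \emph{Geometric zeta-functions on $p$-adic groups}, arXiv:dg-ga/9701008.
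\bibitem[De2]{De2} A. Deitmar, \emph{Lefschetz formulae for $p$-adic groups}, arXiv:math/0505405.
\bibitem[DK]{DK} A. Deitmar and M.-H. Kang, \emph{Geometric zeta functions for higher rank $p$-adic groups}, arXiv:1303.6848.
\bibitem[FLW]{FLW} Y. Fang, W.-C. W. Li and C.-J. Wang, \emph{The zeta functions of complexes from $\mathrm{Sp}(4)$}, Int. Math. Res. Not. (2013), 886--923.
\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[He]{He} X. He, \emph{Cocenters of $p$-adic groups, I: Newton decomposition}, arXiv:1610.04791.
\bibitem[Ih]{Ih} Y. Ihara, \emph{On discrete subgroups of the two by two projective linear group over $p$-adic fields}, J. Math. Soc. Japan 18 (1966), 219--235.
\bibitem[Ja]{Ja} H. Jacquet, \emph{Principal $L$-functions of the linear group}, Proc. Sympos. Pure Math. 33, Part 2 (1979), 63--86.
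\bibitem[KP]{KP} T. Kaletha and G. Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.
\bibitem[Ka]{Ka} M.-H. Kang, \emph{A group zeta function for abstract affine $\widetilde A_2$ complexes}, arXiv:2612.24332.
\bibitem[KL]{KL} M.-H. Kang and W.-C. W. Li, \emph{Zeta functions of complexes arising from $\PGL(3)$}, Adv. Math. 256 (2014), 46--103.
\bibitem[KLW]{KLW} M.-H. Kang, W.-C. W. Li and C.-J. Wang, \emph{The zeta functions of complexes from $\PGL(3)$: a representation-theoretic approach}, arXiv:0809.1401.
\bibitem[KLW2]{KLW2} M.-H. Kang, W.-C. W. Li and C.-J. Wang, \emph{Zeta and $L$-functions of finite quotients of apartments and buildings}, arXiv:1505.00902.
\bibitem[KW]{KW} M.-H. Kang and C.-J. Wang, \emph{Combinatorial zeta functions of type $\widetilde A_2$}, arXiv:2611.28064.
\bibitem[KY]{KY} M.-H. Kang and J.-K. Yu, \emph{Zeta functions of $\PGL_n$ over non-Archimedean local fields}, arXiv:2607.21262.
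\bibitem[Ko]{Ko} R. Kottwitz, \emph{Isocrystals with additional structure II}, Compositio Math. 109 (1997), 255--339.
\bibitem[La]{La} G. Laumon, \emph{Cohomology of Drinfeld modular varieties, Part I}, Cambridge University Press, 1996.
\bibitem[Re]{Re} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.
\bibitem[Sh]{Sh} S. W. Shin, \emph{On the cohomology of Rapoport--Zink spaces of EL-type}, Amer. J. Math. 134 (2012), 407--452.
\bibitem[Ze]{Ze} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.
\end{thebibliography}
\end{document}
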